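\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\toto}{\rightrightarrows}
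\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Natural equations on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lie theorem for differential equations on multiplicative tensors. Writing the equations as sums of graphs, we show that every diffeomorphism-invariant system made of connected graphs with at most one loop holds on a source-connected Lie groupoid if and only if it holds on its Lie algebroid. The bound is sharp: the statement fails for every nonzero natural operator with $\lambda\geq 2$ loops. We also determine all natural operators that preserve multiplicative tensors. The integration of Lie-Nijenhuis bialgebroids is a special case, and we extend it to multivector fields of any degree and to Dirac structures.
\end{abstract}

\maketitle

\section{Introduction}
Many structures on a Lie groupoid $\G\toto M$ consist of multiplicative tensors subject to differential equations. Each such tensor $\tau$ has a linearization $\Lie(\tau)$, a tensor on the total space of the Lie algebroid $A$, and when $\G$ is source 1-connected the infinitesimally multiplicative (IM) tensors on $A$ are exactly those obtained in this way \cite{BD}. The equations have been treated one at a time: the Schouten bracket in \cite{ILX,MX2}, the Nijenhuis torsion and the Fr\"olicher-Nijenhuis bracket in \cite{LSX,BD2,BD}, and generalized complex structures in \cite{JSX}. Drummond \cite[Thm.~1.1]{Dr} proved that Poisson-Nijenhuis (PN) structures on source 1-connected groupoids correspond to Lie-Nijenhuis bialgebroids (see also \cite{Das}), and Bursztyn, Drummond and Netto \cite{BDN} solved the analogous problem for differential forms compatible with a $(1,1)$-tensor. The present paper identifies a property of the equations that accounts for such results, and shows how far it reaches.

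A monomial in Einstein notation is a graph: its vertices are the factors, and its edges are the summed pairs of indices. For example,
$$
K^a_b\,\partial_a\pi^{cd},\qquad K^a_bK^b_a,\qquad T^{abc}\omega_{abc}
$$
are connected graphs with zero, one and two loops, respectively. A set $\E$ of equations, each a linear combination of graphs, is a \emph{natural system} if its solutions are preserved by changes of coordinates in all dimensions. The individual equations need not be tensorial. The PN equations are an example: they are sums of trees, and the Magri-Morosi concomitant is a tensor only when $K\pi^\sharp=\pi^\sharp K^*$. Our main result is the following (see \S\ref{sec:proof1} for the proof).

\begin{thm}\label{thm:main}
Let $\E$ be a natural system whose graphs are connected and have at most one loop, and let $\G$ be a source-connected Lie groupoid. Multiplicative tensors $\tau_1,\dots,\tau_n$ solve $\E$ on $\G$ if and only if $\Lie(\tau_1),\dots,\Lie(\tau_n)$ solve $\E$ on $A$. If $\G$ is source 1-connected, $\Lie$ is a bijection from the multiplicative solutions of $\E$ on $\G$ onto the IM solutions of $\E$ on $A$.
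\end{thm}

There is no restriction on the number or the types of the tensors, or on the order of the equations. One would like to drop the hypothesis on the graphs as well, but this is impossible. Connectedness is needed by Example \ref{ex:disc}, and the next theorem shows that the bound on the loops is optimal. A \emph{natural operator} is a linear combination of graphs that commutes with changes of coordinates in all dimensions.

\begin{thm}\label{thm:class}
Let $P$ be a natural operator.
\begin{itemize}
\item[(i)] $P$ takes multiplicative tensors to multiplicative tensors on every Lie groupoid if and only if each of its graphs is connected and has an even number of loops.
\item[(ii)] In that case, $\Lie\circ P=P\circ\Lie$ on every Lie groupoid if and only if each of its graphs is a tree.
\item[(iii)] If $P\neq0$ and its graphs are connected with $\lambda\geq2$ loops, then the conclusion of Theorem \ref{thm:main} is false for the equation $P=0$, already on the pair groupoid of some $\R^d$.
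\end{itemize}
\end{thm}

We give two extensions of \cite[Thm.~1.1]{Dr}. Theorem \ref{thm:multi} replaces the Poisson bivector by a multiplicative multivector field of any degree and expresses compatibility by explicit IM equations. Theorem \ref{thm:dirac} replaces it by a multiplicative Dirac structure, and so unifies the Poisson case with the case of closed 2-forms from \cite{BDN}. Theorem \ref{thm:main} also applies directly to Poisson quasi-Nijenhuis structures, holomorphic tensors, Haantjes operators and $F$-manifolds.

Section 2 studies natural systems on manifolds. Sections 3 and 4 prove Theorems \ref{thm:main} and \ref{thm:class}, and Section 5 contains the applications to Nijenhuis operators.

\begin{rem}\label{rem:credit}
\noindent
\begin{itemize}
\item[(1)] Graphs are a standard language for natural operators; see Markl \cite{Mar}. The related tensors of \S\ref{sec:red} are modelled on Weinstein's coisotropic calculus \cite{We}, used for multivector fields in \cite{ILX}. We take from \cite{BD} the view of multiplicative tensors as cocycles, and from \cite{LLS} the notion of affine tensor. Linearization by rescaling is a standard device; see e.g.\ \cite{BLM}.
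\item[(2)] Further instances of the sufficiency in Theorem \ref{thm:class}(i) appear in \cite{CLL}. The later work on Lie-Nijenhuis bialgebroids and Nijenhuis groupoids in \cite{BDN2,Ro} concerns Manin triples and Morita equivalence, which we do not discuss.
\item[(3)] Throughout, formulas have coefficients independent of the dimension. Operators that are natural only in special dimensions are not covered.
\end{itemize}
\end{rem}

\section{Natural systems}
\subsection{Preliminaries}
A $(q,p)$-tensor on a manifold $N$ is a section of $(T^*N)^{\otimes p}\otimes(TN)^{\otimes q}$, with no symmetry assumed. A \emph{family} is a tuple $\sigma=(\sigma_1,\dots,\sigma_n)$ of tensors of fixed types $(q_i,p_i)$.

A \emph{graph} is a monomial whose factors, the \emph{vertices}, have the form
$$
\partial_{a_1}\cdots\partial_{a_k}(\sigma_i)^{b_1\dots b_{q_i}}_{c_1\dots c_{p_i}},\qquad k\geq0 .
$$
The $a$'s count as lower indices. Each summed pair of an upper and a lower index is an \emph{edge}, and the free indices, which are numbered, are the \emph{legs}. A Kronecker symbol with two free indices is also allowed as a vertex. The \emph{order} of a graph is its total number of derivatives. A connected graph with $v$ vertices and $e$ edges has $\lambda=e-v+1$ \emph{loops}; the direction of the edges plays no role here.

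A \emph{formula} $P$ is a finite real linear combination of graphs with the same legs, say $q$ upper and $p$ lower ones. It assigns a $(q,p)$-tensor $P(\sigma)$ to every family on an open subset of $\R^d$, for every $d$, and it commutes with affine changes of coordinates. We say that $P$ is \emph{connected} if its graphs are. We say that $P$ has \emph{$\lambda$ loops}, or \emph{at most one loop}, if its graphs are connected and have this property.

Given tensors $\sigma$ on $N$ and $\sigma'$ on $N'$ of the same type, $\sigma\oplus\sigma'$ is the tensor on $N\times N'$ whose value on pairs of arguments is the sum of the two values. In a nonzero term of a connected graph evaluated on $\sigma\oplus\sigma'$, all indices belong to the same factor. Hence, in product charts,
\begin{equation}\label{eq:add}
P(\sigma\oplus\sigma')=P(\sigma)\oplus P(\sigma')\qquad\text{for connected }P.
\end{equation}
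For $\epsilon\neq0$ put $\epsilon\cdot\sigma=(\epsilon^{q_i-1}\sigma_i)_i$ and $\bar\sigma=(-1)\cdot\sigma$. The vertices of a graph carry $q+e$ upper indices in total, so
\begin{equation}\label{eq:scale}
P(\epsilon\cdot\sigma)=\epsilon^{\,q-1+\lambda}P(\sigma)\qquad\text{if $P$ has $\lambda$ loops.}
\end{equation}

\subsection{Definition and main properties}
\begin{dfn}
Let $\E$ be a set of formulas. A \emph{solution} is a family on an open subset of some $\R^d$ on which all formulas in $\E$ vanish. We call $\E$ a \emph{natural system} if local diffeomorphisms take solutions to solutions. A formula is a \emph{natural operator} if it commutes with local diffeomorphisms.
\end{dfn}

It thus makes sense to solve a natural system, or to apply a natural operator, on any manifold.

\begin{exam}
Symmetry conditions, the exterior derivative, the Schouten and Fr\"olicher-Nijenhuis brackets, the Haantjes torsion and $K^2+\mathrm{id}$ are natural operators with no loops. The operators $\tr K^m$ and $\pi^\sharp(d\tr K)$ have one loop. The equations $\mathsf g_{ab}=\mathsf g_{ba}$, $\mathsf g_{ab}\mathsf h^{bc}=\delta_a^c$, $\mathrm{Ric}=0$, with the Ricci tensor written as a polynomial in $\mathsf g$, $\mathsf h$ and their derivatives, form a natural system with at most one loop.
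\end{exam}

\begin{exam}\label{ex:comp}
Let $K$ be a $(1,1)$-tensor and $U$ a vector field. Following \cite{Dr}, define operators on vector fields and 1-forms by
$$
D^K_UY=(\cL_YK)(U),\qquad D^K_U\alpha=i_Ud(K^*\alpha)-i_{KU}d\alpha .
$$
Write $Ke$ for $KY$ or $K^*\alpha$, according to the type of $e$. In both cases
\begin{equation}\label{eq:leib}
D^K_U(fe)=fD^K_Ue+(\cL_Uf)Ke-(\cL_{KU}f)e .
\end{equation}
A tensor $\tau$ with $m\geq1$ arguments is \emph{compatible} with $K$ if
\begin{itemize}
\item[(C1)] $\tau(e_1,\dots,Ke_j,\dots,e_m)$ does not depend on $j$;
\item[(C2)] the following expression vanishes:
$$
\cL_U\big(\tau(Ke_1,e_2,\dots,e_m)\big)-\cL_{KU}\big(\tau(e_1,\dots,e_m)\big)-\sum_j\tau(e_1,\dots,D^K_Ue_j,\dots,e_m).
$$
\end{itemize}
Operators of this kind go back to Tachibana and to Yano and Ako \cite{YA}. By \eqref{eq:leib}, the expression in (C2) is tensorial when (C1) holds, so it may be tested on coordinate fields, where it is a sum of trees. Hence (C1)--(C2) is a natural system with no loops. For a bivector $\pi$ the expression in (C2) is $\la e_2,D^K_U(\pi^\sharp e_1)-\pi^\sharp D^K_Ue_1\ra$, the Magri-Morosi concomitant up to sign. For 2-forms we obtain the compatibility of \cite{BDN}. If $K$ is a complex structure, holomorphic coordinates show that (C1)--(C2) say that $\tau$ is the real part of a holomorphic tensor.
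\end{exam}

The next lemma shows that a natural system can be replaced by a sequence of equations, each of which is tensorial once the earlier ones hold. Let $\E$ be a natural system with at most one loop. Denote by $I_k$ the set of all formulas with at most one loop, and with graphs of order at most $k$, that vanish on every solution of $\E$. We put $I_{-1}=\{0\}$.

\begin{lem}\label{lem:tri}
Let $\sigma$ be a family on a manifold, and suppose that $I_{k-1}$ vanishes on $\sigma$ in the charts of some atlas. Then, for every $P\in I_k$, the tensor $P(\sigma)$ does not depend on the chart.
\end{lem}

\begin{proof}
Formulas of order zero are tensorial, so let $k\geq1$. By induction on $k$, the elements of $I_{k-1}$ are chart-independent on $\sigma$, hence vanish on $\sigma$ in every chart.

\emph{Step 1.} Let $F$ be a formula whose graphs have order at most $k-1$, and whose connected components all have at least one leg and at most one loop. We claim that if $F$ vanishes on all solutions, then it is a sum of tensor products each having a factor in $I_{k-1}$.

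For a nonempty set $B$ of legs, let $\cC_B$ be the span of the connected graphs with legs $B$, order at most $k-1$ and at most one loop. Write $F=\sum_\Pi F_\Pi$, where $\Pi$ runs over the partitions of the set of legs and $F_\Pi\in\bigotimes_{B\in\Pi}\cC_B$. Fix $\Pi$, and assume the claim for the $F_{\Pi'}$ with $\Pi'$ strictly finer than $\Pi$. Choose a solution $\sigma_B$ on an open set $U_B$ for each $B\in\Pi$. By \eqref{eq:add}, $\bigoplus_B\sigma_B$ is a solution. Evaluate $F$ on it, giving the legs in $B$ indices along $U_B$. By \eqref{eq:add}, only partitions refining $\Pi$ contribute, and the strictly finer ones contribute zero by assumption. So $F_\Pi$ is killed by every tensor product of functionals that evaluate $\cC_B$ on a solution. These functionals separate the points of $\cC_B/(\cC_B\cap I_{k-1})$. Therefore $F_\Pi$ has zero image in the tensor product of these quotients, which is the claim for $F_\Pi$.

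\emph{Step 2.} For a family $\eta$ and a vector field $\xi$ on an open subset of $\R^d$, put
$$
\Delta_\xi(\eta)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}P(\eta+\epsilon\cL_\xi\eta)-\cL_\xi\big(P(\eta)\big).
$$
This is linear in the jet of $\xi$ and vanishes for affine $\xi$, so only the terms containing $\partial^j\xi$ with $j\geq2$ remain. Their graphs arise from those of $P$ by splitting a vertex into an $\eta$-vertex and a $\xi$-vertex joined by one edge. They are therefore connected, with at most one loop and order at most $k+1$. Deleting the $\xi$-vertex and symmetrizing gives
$$
\Delta_\xi(\eta)=\sum_{j\geq2}\la\partial^j\xi,F_j(\eta)\ra ,
$$
with formulas $F_j$ of the kind considered in Step 1. (Legs of the $\xi$-vertex, and edges from it to itself, become Kronecker symbols.) If $\eta$ is a solution, so are its pullbacks by the flow of $\xi$, and thus $\Delta_\xi(\eta)=0$. As $\xi$ is arbitrary, each $F_j$ vanishes on solutions. By Step 1, $\Delta_\xi(\eta)=0$ whenever $I_{k-1}$ vanishes on $\eta$.

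\emph{Step 3.} Up to affine maps, a germ of change of coordinates is a germ $\psi$ with $\psi(0)=0$ and $d\psi(0)=\mathrm{id}$. Put $\psi_t=(1-t)\,\mathrm{id}+t\psi$ and $\eta_t=\psi_t^*\sigma$, so that $\dot\eta_t=\cL_{\xi_t}\eta_t$ with $\xi_t=(d\psi_t)^{-1}\dot\psi_t$. Since $I_{k-1}$ vanishes on $\eta_t$, Step 2 gives $\frac{d}{dt}P(\eta_t)=\cL_{\xi_t}P(\eta_t)$. Hence $(\psi_t)_*P(\eta_t)$ is constant, and $P(\psi^*\sigma)=\psi^*P(\sigma)$.
\end{proof}

\subsection{Related tensors}\label{sec:red}
Let $C\subset N$ be a submanifold and $\phi:C\to N'$ a submersion. At a point of $C$, call a vector $X$ \emph{admissible} if $X\in TC$, and a covector $\xi$ \emph{admissible} if $\xi|_{TC}=\phi^*\xi'$ for some $\xi'$. Their \emph{projections} are $d\phi(X)$ and $\xi'$. Tensors $\sigma$ on $N$ and $\sigma'$ on $N'$ are \emph{related} if the value of $\sigma$ on admissible arguments equals the value of $\sigma'$ on their projections.

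Choose coordinates $z$ on $N'$ and $(z,y,w)$ on $N$ with $C=\{w=0\}$ and $\phi(z,y,0)=z$. We call such coordinates \emph{adapted}. Every index is then of kind $z$, $y$ or $w$.

\begin{lem}\label{lem:red}
Let $\sigma$ and $\sigma'$ be related families and $\gamma$ a graph. In adapted coordinates, expand the value of $\gamma(\sigma)$ on admissible arguments as a sum over all values of the indices, including the legs.
\begin{itemize}
\item[(a)] The terms in which all indices are of kind $z$ add up to the value of $\gamma(\sigma')$ on the projected arguments.
\item[(b)] In any other nonzero term, $\gamma$ contains a cycle with no edge of kind $z$.
\end{itemize}
In particular, natural operators with no loops take related families to related tensors.
\end{lem}

\begin{proof}
Call an index \emph{bad} if it is a lower $w$ or an upper $y$, and \emph{null} if it is a lower $y$ or an upper $w$. Being related means the following along $C$: a component of $\sigma_i$ with no bad index is zero if it has a null index, and otherwise it is the corresponding component of $\sigma_i'$, a function of $z$ alone. Differentiating along $C$, we see that the same holds for all vertices $\partial^k\sigma_i$. It also holds for Kronecker symbols. This proves (a).

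In a nonzero term no leg is bad, because the arguments are admissible. An edge of kind $y$ or $w$ is bad at one end and null at the other. So a nonzero term not covered by (a) has a vertex with a null index. That vertex must also have a bad index, which lies on an edge. Follow this edge to its null end and repeat. We obtain an infinite walk along edges of kind $y$ or $w$ that never backtracks, and such a walk contains a cycle.
\end{proof}

\section{Lie theory of natural systems}
\subsection{Preliminaries}\label{sec:lie}
Let $\G\toto M$ be a Lie groupoid with source $\sfs$, target $\sft$, multiplication $m$ and inversion $\iota$. We refer to \cite{MX1,BD} for the tangent and cotangent groupoids. A $(q,p)$-tensor on $\G$ is a function on the Lie groupoid
$$
\bG=(\oplus^pT\G)\oplus(\oplus^qT^*\G)\ \toto\ \bM=(\oplus^pTM)\oplus(\oplus^qA^*),
$$
whose source and target we denote by $\bs$ and $\bt$. A tensor $\tau$ is \emph{multiplicative} if $\tau(VW)=\tau(V)+\tau(W)$ for composable $V,W\in\bG$. Equivalently, $\tau\oplus\tau$ and $\tau$ are related by the submersion $m$, defined on the submanifold $\G^{(2)}\subset\G^2$ of composable pairs. Inversion is $d\iota$ on $T\G$ and $-(d\iota^{-1})^*$ on $T^*\G$. So, for any $(q,p)$-tensor $\Phi$ and any multiplicative family $\tau$,
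\begin{equation}\label{eq:inv}
\Phi(V^{-1})=(-1)^q(\iota^*\Phi)(V),\qquad \iota^*\tau=\bar\tau .
\end{equation}

Near a unit, choose coordinates $(x,y)$ with $M=\{y=0\}$ and $\sfs(x,y)=x$. They induce linear coordinates on $A=\ker(d\sfs)|_M$. Put $h_\epsilon(x,y)=(x,\epsilon y)$. For a $(q,p)$-tensor $\Phi$,
\begin{multline}\label{eq:resc}
(\epsilon^qh_\epsilon^*\Phi)_{(x,y)}\big((X_x,X_y),\dots,(\xi_x,\xi_y),\dots\big)\\
=\Phi_{(x,\epsilon y)}\big((X_x,\epsilon X_y),\dots,(\epsilon\xi_x,\xi_y),\dots\big).
\end{multline}
This is smooth at $\epsilon=0$. Its value there, denoted by $\Phi^\uparrow$, vanishes exactly when $\Phi|_\bM=0$. In that case
$$
\Lie(\Phi)=\lim_{\epsilon\to0}\epsilon^{q-1}h_\epsilon^*\Phi
$$
exists, with convergence of all derivatives. The Lie algebroid of $\bG$ is canonically $\bA=(\oplus^pTA)\oplus(\oplus^qT^*A)\to\bM$ \cite{MX1,BD}. Formula \eqref{eq:resc} shows that, under this identification, $\Lie(\Phi)$ is the derivative of the function $\Phi$ normal to $\bM$. In particular it is a well-defined tensor on $A$.

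A tensor on $A$ is an \emph{IM tensor} if it is a Lie algebroid morphism $\bA\to\R$. The following result is from \cite{BD}, where it is stated for skew-symmetric tensors. We recall the argument, which does not use symmetry.

\begin{lem}\label{lem:BD}
$\Lie$ takes multiplicative tensors to IM tensors. It is injective if $\G$ is source-connected, and bijective if $\G$ is source 1-connected.
\end{lem}

\begin{proof}
The source fibers of $\bG$ are affine bundles over those of $\G$, so they have the same connectivity. By Lie's second theorem, it remains to check that the morphism $c:\bG\to\R$ integrating an IM tensor is multilinear. Addition and scalar multiplication in each argument are groupoid morphisms. So the failure of $c$ to be additive, or homogeneous, in one argument is a morphism from a source-connected groupoid to $\R$. Its derivative is zero, hence it vanishes.
\end{proof}

\begin{lem}\label{lem:lin}
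Let $P$ have $\lambda$ loops, and let $\tau$ be a family of tensors vanishing on the units $\bM$. In the above charts:
\begin{itemize}
\item[(a)] if $\lambda=0$, then $P(\tau)|_\bM=0$ and $P(\Lie\tau)=\Lie(P(\tau))$;
\item[(b)] if $\lambda=1$, then $P(\Lie\tau)=P(\tau)^\uparrow$;
\item[(c)] if $\lambda\geq2$, then $P(\Lie\tau)=0$.
\end{itemize}
\end{lem}

\begin{proof}
As $h_\epsilon$ is linear, \eqref{eq:scale} gives $P(\epsilon\cdot h_\epsilon^*\tau)=\epsilon^{q-1+\lambda}h_\epsilon^*P(\tau)$. Let $\epsilon\to0$.
\end{proof}

\subsection{Affine tensors}
As in \cite{LLS}, a tensor $\Phi$ on $\G$ is \emph{affine} if
$$
\Phi(VW)=\Phi(V)+\Phi(W)-\Phi(\bs V)
$$
for all composable $V,W\in\bG$.

\begin{lem}\label{lem:parity}
Let $P$ have $\lambda$ loops and let $\tau$ be a multiplicative family. Suppose that $\Phi=P(\tau)$ is chart-independent and affine. If $\lambda$ is even, then $\Phi$ is multiplicative. If $\lambda$ is odd, then
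\begin{equation}\label{eq:odd}
\Phi(V)=\tfrac12\big(\Phi(\bt V)+\Phi(\bs V)\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:inv} and \eqref{eq:scale}, $\iota^*\Phi=P(\bar\tau)=(-1)^{q-1+\lambda}\Phi$. That is, $\Phi(V^{-1})=(-1)^{\lambda+1}\Phi(V)$. For even $\lambda$ this forces $\Phi|_\bM=0$. For odd $\lambda$, apply the affine identity to $VV^{-1}=\bt V$.
\end{proof}

\begin{prop}\label{prop:affine}
Let $P$ have at most one loop and let $\tau$ be a multiplicative family. If the values of $P$ on $\tau$, $\tau^{\oplus2}$ and $\tau^{\oplus3}$ are chart-independent, then $P(\tau)$ is affine.
\end{prop}

\begin{proof}
The idea is to linearize both sides of the associativity law at once. In $\G^3$, consider the submersions
$$
\phi_1=m\times\mathrm{id}:\ C_1=\G^{(2)}\times\G\to\G^2,\qquad
\phi_2=\mathrm{id}\times m:\ C_2=\G\times\G^{(2)}\to\G^2 .
$$
Each of them relates $\tau^{\oplus3}$ to $\tau^{\oplus2}$. The submanifolds $C_1$ and $C_2$ meet transversally in the set $\G^{(3)}$ of composable triples, and $\phi_j^{-1}(\G^{(2)})=\G^{(3)}$. Moreover, $(\phi_1,\phi_2)$ is a diffeomorphism from $\G^{(3)}$ onto the fiber product of $m$ with itself.

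Fix $(g,h,k)\in\G^{(3)}$ and coordinates $z$ near $ghk$. Extend them to coordinates on $\G^2$ adapted to $m$, called $(z,y_2,w_2)$ near $(gh,k)$ and $(z,y_1,w_1)$ near $(g,hk)$. On $C_1$, pull back $z,y_2,w_2$ by $\phi_1$ and set $w_1=0$. On $C_2$, pull back $z,y_1,w_1$ by $\phi_2$ and set $w_2=0$. The functions defined twice agree on $\G^{(3)}$, so by transversality all these functions extend to a neighborhood of $(g,h,k)$ in $\G^3$.

By the fiber product description, $(z,y_1,y_2)$ are coordinates on $\G^{(3)}$. The differentials $dw_2$ are independent on $C_1$ and vanish on $C_2$, and the reverse holds for $dw_1$. Counting dimensions, $(z,y_1,w_1,y_2,w_2)$ is a chart on $\G^3$. It is adapted to both $\phi_1$ and $\phi_2$.

Let $U,V,W\in\bG$ be composable over $(g,h,k)$. The triple $(U,V,W)$ is admissible for both submersions, with projections $(UV,W)$ and $(U,VW)$. Let $\gamma$ be a graph of $P$, and expand $\gamma(\tau^{\oplus3})(U,V,W)$ as in Lemma \ref{lem:red}. Say that a term is of \emph{class $j$} if one of its indices is of kind $y_j$ or $w_j$. By Lemma \ref{lem:red}(b), a nonzero term of class $j$ contains a cycle all of whose edges are of kind $y_j$ or $w_j$. Since $\gamma$ has at most one cycle, no nonzero term is of both classes. Inclusion-exclusion and Lemma \ref{lem:red}(a) now give
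$$
\gamma(\tau^{\oplus3})(U,V,W)=\gamma(\tau^{\oplus2})(UV,W)+\gamma(\tau^{\oplus2})(U,VW)-\gamma(\tau)(UVW).
$$
Sum over the graphs of $P$ and put $\Phi=P(\tau)$. By chart-independence and \eqref{eq:add}, $P(\tau^{\oplus j})=\Phi^{\oplus j}$ for $j=2,3$. Therefore
$$
\Phi(V)=\Phi(UV)+\Phi(VW)-\Phi(UVW),
$$
and taking $V$ to be a unit finishes the proof.
\end{proof}

\subsection{Integration}\label{sec:proof1}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce to the case in which each formula of $\E$ has either zero loops or one loop. Let $\E'$ be obtained by splitting every formula into these two parts. By \eqref{eq:scale}, $\sigma$ solves $\E'$ if and only if both $\sigma$ and $\bar\sigma$ solve $\E$, so $\E'$ is natural. We have $\bar\tau=\iota^*\tau$ and $\overline{\Lie\tau}=h_{-1}^*\Lie\tau$. Hence, for $\tau$ and for $\Lie\tau$, solving $\E$ is the same as solving $\E'$, and we may assume that $\E=\E'$. The solutions are then stable under $\sigma\mapsto\bar\sigma$, so the zero-loop and one-loop parts of an element of $I_k$ also lie in $I_k$.

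If $\tau$ solves $\E$, so does $\Lie\tau$, by Lemma \ref{lem:lin}. Conversely, assume that $\Lie\tau$ solves $\E$. We prove by induction on $k$ that $I_k$ vanishes on $\tau$ in every chart. Suppose this holds for $I_{k-1}$. By \eqref{eq:add}, $I_{k-1}$ also vanishes on $\tau^{\oplus2}$ and $\tau^{\oplus3}$ in product charts. Let $P\in I_k$ have $\lambda\in\{0,1\}$ loops. By Lemma \ref{lem:tri} and Proposition \ref{prop:affine}, $P(\tau)$ is a well-defined affine tensor. Also $P(\Lie\tau)=0$, since $P\in I_k$.

If $\lambda=0$, then $P(\tau)$ is multiplicative by Lemma \ref{lem:parity}, and $\Lie(P(\tau))=0$ by Lemma \ref{lem:lin}(a). So $P(\tau)=0$ by Lemma \ref{lem:BD}. If $\lambda=1$, then $P(\tau)|_\bM=0$ by Lemma \ref{lem:lin}(b), and $P(\tau)=0$ by \eqref{eq:odd}. This completes the induction. As $\E\subset\bigcup_kI_k$, the family $\tau$ solves $\E$. The last assertion follows from Lemma \ref{lem:BD}.
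\end{proof}

\begin{rem}
Let $\G$ be source-connected, and let $\widetilde\G\to\G$ be its source 1-connected cover, with kernel $\mathcal N$. The induced map $\widetilde\bG\to\bG$ has kernel $(\oplus^pT\mathcal N)\oplus(\oplus^q\mathrm{Ann}\,T\mathcal N)$, and a multiplicative tensor on $\widetilde\G$ descends to $\G$ exactly when it vanishes there. By Theorem \ref{thm:main}, this linear condition on each tensor is the only obstruction to integrating an IM solution of $\E$ to $\G$.
\end{rem}

\begin{exam}\label{ex:disc}
Connectedness cannot be omitted. Let $F_1,F_2$ be nonconstant nondecreasing smooth functions on $\R$ with $F_1'F_2'=0$. The functions $f_i(x,y)=F_i(x)-F_i(y)$ on the pair groupoid $\R\times\R$ are multiplicative. They satisfy $\Lie(f_1)\Lie(f_2)=0$, but $f_1f_2\neq0$.
\end{exam}

\section{Operators with many loops}
With two or more loops, a term in the proof of Proposition \ref{prop:affine} may belong to both classes. For natural operators we shall reach the same conclusion by a different argument.

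\subsection{Preliminaries}\label{sec:test}
A formula is \emph{multilinear} if each $\sigma_i$ labels exactly one vertex in each of its graphs. By separating homogeneous components and polarizing, any formula is obtained from multilinear ones by repeating inputs. This process changes only the labels of the graphs. It preserves naturality, and also the property of preserving multiplicative tensors.

For a multilinear graph $\gamma$, we define a \emph{test family} as follows. Take one coordinate $x^e$ for each edge or leg $e$, the two legs of a Kronecker symbol sharing one coordinate. Let $\sigma_i$ be the tensor product of the $\partial_e$ and $dx^e$ prescribed by the tensor indices of its vertex, multiplied by the $x^e$ prescribed by the derivative indices. For another multilinear graph $\gamma'$ with the same inputs, consider the component of $\gamma'(\sigma)$ at the origin prescribed by the legs of $\gamma$. Each index occurs only once in upper and once in lower position, so this component is $1$ if $\gamma'=\gamma$ and $0$ otherwise. Thus distinct graphs define linearly independent operations (cf.\ \cite{Mar}).

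Write $i^j$ for contraction in the $j$-th slot, and $\otimes_j$ for the tensor product that inserts its first factor in the $j$-th slot.

\begin{lem}\label{lem:cartan}
Let $P(X,\sigma)$ and $Q(f,\sigma)$ be multilinear natural operators, where $X$ is a vector field and $f$ is a function. Then
\begin{align*}
P(X,\sigma)&=\sum_iP_i(\dots,\cL_X\sigma_i,\dots)+\sum_{i,j}P_{ij}(\dots,i^j_X\sigma_i,\dots)+\sum_jX\otimes_jP'_j(\sigma),\\
Q(f,\sigma)&=fQ_0(\sigma)+\sum_{i,j}Q_{ij}(\dots,i^j_{df}\sigma_i,\dots)+\sum_jdf\otimes_jQ'_j(\sigma),
\end{align*}
with multilinear natural operators (or constants) on the right. Their graphs come from graphs of $P$ or $Q$ by deleting the vertex $X$ or $f$. This vertex was joined to the rest by a single edge, ending at $\sigma_i$, for $P_i,P_{ij},Q_{ij}$, and it was isolated for $P_j',Q_0,Q_j'$.
\end{lem}

\begin{proof}
In a chart in which $X$ is constant, only the graphs in which $X$ is not differentiated contribute. The index of $X$ is then joined to a derivative index of some $\sigma_i$, or to a tensor index of some $\sigma_i$, or it is a leg. Grouping the graphs accordingly defines $P_i,P_{ij},P_j'$ and proves the first identity in such charts.

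To see that these formulas are natural, apply the identity on $U\times\R$ with $X=\partial_z$, where $z$ is the coordinate on $\R$, to tensors extended trivially from $U$. If $\sigma_i$ is replaced by $z\sigma_i$, the components of $P$ along $U$ give $P_i$. If $\sigma_i$ is taken of the form $dz\otimes_j\sigma'$, they give $P_{ij}$. With no replacement, the components with the $j$-th upper leg along $z$ and the others along $U$ give $P_j'$. All three constructions commute with diffeomorphisms of $U$.

Both sides of the first identity are now natural, so it holds wherever $X\neq0$, by straightening $X$. It then holds everywhere, by linearity in $X$. The second identity is proved in the same way, using charts in which $f$ is a coordinate. For naturality one takes $f=z$ and $\sigma_i=\partial_z\otimes_j\sigma'$ to obtain $Q_{ij}$, $f=z$ to obtain $Q_j'$, and $f=1$ to obtain $Q_0$.
\end{proof}

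\subsection{Right-invariant tensors}
Let $\cR$ denote the space of tensors on $\G$ of the form $u\circ\bt$, where $u$ is a section of $(T^*M)^{\otimes p}\otimes A^{\otimes q}$. Locally over $M$, they are sums of tensor products of functions $\sft^*f$, their differentials, and right-invariant vector fields $\vec a$. We use the same notation over open sets $\sft^{-1}(U)$.

Let $b$ be a local bisection and $L_b(h)=b(\sft h)h$. Define $\beta:\bM\to\bG$ over $b$ as follows. On $TM$ it is $db$, and it sends $\mu\in A^*$ to the unique covector with source $\mu$ that annihilates the tangent space of the bisection. The definition of the cotangent product gives $(L_b)_*W=\beta(\bt W)W$. So, for a multiplicative tensor $\tau$,
\begin{equation}\label{eq:R}
L_b^*\tau-\tau,\quad\cL_{\vec a}\tau,\quad i^j_{\vec a}\tau,\quad i^j_{\sft^*\alpha}\tau\quad\in\cR
\end{equation}
(cf.\ \cite[Thm.~3.11]{BD}). Indeed, the first tensor is $\tau\circ\beta\circ\bt$, and the second is a derivative of such tensors. For the last two, write $c=\vec a$ or $c=\sft^*\alpha$ as $c(g)=c(1_{\sft g})\,0_g$, and write every other argument $V$ as $(\bt V)V$.

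\begin{lem}\label{lem:marked}
Let $P$ be a multilinear natural operator with some of its inputs marked, so that every connected component of every graph contains a marked vertex. If the marked inputs lie in $\cR$ and the others are multiplicative, then the value of $P$ lies in $\cR$.
\end{lem}

\begin{proof}
We use induction on the number of unmarked inputs. Decompose the marked inputs into products of $\sft^*f$, $d\sft^*f$ and $\vec a$, and expand by the Leibniz rule. This reduces the statement to one in which all marked inputs are functions $\sft^*f$ or vector fields $\vec a$. Every component still contains a marked vertex, since a shortest path from an unmarked vertex to a marked one survives the expansion.

We now use a second induction, on the number of these marked inputs. If there are none, $P$ is a constant. Otherwise apply Lemma \ref{lem:cartan} to one of them, and consider the resulting terms. If the deleted vertex was isolated, the term is $\vec a$, $\sft^*f$ or $d\sft^*f$ times an operator with fewer marked inputs. If it was joined to a marked $\sigma_i$, the two inputs merge into a single function or vector field in $\cR$, which we mark, and again there are fewer marked inputs. If it was joined to an unmarked $\sigma_i$, then $\sigma_i$ is replaced by an element of $\cR$, by \eqref{eq:R}. We mark it, and there are fewer unmarked inputs. In each case the hypothesis on the components persists.
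\end{proof}

\begin{prop}\label{prop:all}
A connected natural operator takes multiplicative families to affine tensors, on every Lie groupoid.
\end{prop}

\begin{proof}
We may assume that $P$ is multilinear. Put $\Phi=P(\tau)$. By Lemma \ref{lem:marked}, the contractions of $\Phi$ with $\vec a$ and $\sft^*\alpha$ lie in $\cR$. So does $L_b^*\Phi-\Phi=P(L_b^*\tau)-P(\tau)$, by \eqref{eq:R} and multilinearity.

Fix $V\in\bG$ over $g$ and a local bisection $b$ through $g$, and let $W$ over $h$ be composable with $V$. Each entry of $V-\beta(\bs V)$ has zero source, so it is the value at $g$ of some $c_j=\vec a$ or $c_j=\sft^*\alpha$. The entries of $VW-(L_b)_*W$ are then $c_j(g)0_h=c_j(gh)$. Changing one entry at a time, we write $\Phi(VW)-\Phi((L_b)_*W)$ as a sum of values of the tensors $i^j_{c_j}\Phi\in\cR$. The targets of their arguments do not depend on $W$. Likewise, $\Phi((L_b)_*W)-\Phi(W)$ depends only on $\bt W=\bs V$. Thus $\Phi(VW)-\Phi(W)$ is independent of $W$, and $W=\bs V$ gives the affine identity.
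\end{proof}

\subsection{Classification}
For any family $\sigma$ on $\R^d$, the family $\sigma\oplus\bar\sigma$ is multiplicative on the pair groupoid $\R^d\times\R^d$, which is source 1-connected. If $Q\neq0$ is a connected formula, \S\ref{sec:test} provides a compactly supported $\sigma$ with $Q(\sigma)\neq0$. Evaluating \eqref{eq:add} with the second point outside the support, we get
\begin{equation}\label{eq:pair}
Q(\sigma\oplus\bar\sigma)\neq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $P$ is connected, its part with $\lambda$ loops is natural for every $\lambda$, by \eqref{eq:scale}. So the sufficiency in (i) follows from Proposition \ref{prop:all} and Lemma \ref{lem:parity}.

Conversely, let $P$ preserve multiplicative tensors. We may take $P$ multilinear. Suppose that one of its graphs is a disjoint union $\gamma=\gamma'\sqcup\gamma''$ of nonempty graphs. Choose distinct points $x,y,z$ in the space $\R^d$ of the test family of $\gamma$. Move the test tensors belonging to $\gamma'$ to $x$ and those belonging to $\gamma''$ to $y$, and cut them off outside small neighborhoods of these points. Call the result $\sigma$ and put $\tau=\sigma\oplus\bar\sigma$.

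Near $(x,y)$, $\tau$ is up to signs a test family for $\gamma$, with the coordinates of $\gamma'$ in the first factor and those of $\gamma''$ in the second. Hence $P(\tau)(Z)\neq0$ for some $Z\in\bG$ over $(x,y)$ whose entries lie in the first factor for the legs of $\gamma'$ and in the second factor for those of $\gamma''$. Write $Z=VW$, with $V$ over $(x,z)$, $W$ over $(z,y)$ and $\bs V=0$. If $\gamma''$ has a leg, the corresponding entry of $V$ is zero. Otherwise $\gamma''$ has a vertex $\sigma_i$, and $\tau_i$ vanishes near $(x,z)$. In both cases $P(\tau)(V)=0$, and similarly $P(\tau)(W)=0$. This contradicts multiplicativity, so $P$ is connected.

Let $Q$ be the sum of the terms of $P$ with an odd number of loops. For multiplicative $\tau$, the tensor $Q(\tau)$ is multiplicative, being a difference of multiplicative tensors, so it vanishes on $\bM$. It also satisfies \eqref{eq:odd}, so it is zero. By \eqref{eq:pair}, $Q=0$. This proves (i).

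For (ii), write $P=P_0+Q$, where $P_0$ consists of the trees. By Lemma \ref{lem:lin},
$$
\Lie(P(\tau))-P(\Lie\tau)=\Lie(Q(\tau)).
$$
By Lemma \ref{lem:BD} and \eqref{eq:pair}, this vanishes for all multiplicative $\tau$ if and only if $Q=0$. Finally, (iii) follows from Lemma \ref{lem:lin}(c) and \eqref{eq:pair}.
\end{proof}

\begin{rem}
The simplest case with two loops is the full contraction of a multiplicative trivector with a multiplicative 3-form. It is always a multiplicative function, and it can be nonzero, although the same contraction of the two linearizations always vanishes. Such equations still have an infinitesimal criterion. By Proposition \ref{prop:all} and Lemma \ref{lem:parity}, if $P$ is any connected natural operator and $\G$ is source-connected, then $P(\tau)=0$ as soon as the 1-jet of $P(\tau)$ vanishes along $M$.
\end{rem}

\section{Nijenhuis operators}
We first record some immediate cases of Theorem \ref{thm:main}. All of them are defined by natural systems with no loops (see Example \ref{ex:comp}).

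\begin{cor}
Let $\G$ be source 1-connected. For each of the following structures, $\Lie$ is a bijection between the multiplicative ones on $\G$ and the IM ones on $A$:
\begin{itemize}
\item[(i)] a Nijenhuis operator with compatible tensors of arbitrary types, and in particular a complex structure with holomorphic tensors;
\item[(ii)] Poisson quasi-Nijenhuis structures $(\pi,K,\phi)$ in the sense of \cite{SX};
\item[(iii)] $(1,1)$-tensors with vanishing Haantjes torsion;
\item[(iv)] commutative associative products on the tangent bundle that satisfy the Hertling-Manin identity \cite{HM}.
\end{itemize}
\end{cor}

\subsection{Multivector fields}
Let $\sfp:A\to M$ be the projection, and let $\ell_\mu$ be the linear function on $A$ defined by $\mu\in\Gamma(A^*)$. We recall some notions from \cite{BD,Dr}. A linear $(1,1)$-tensor on $A$ has the local form
\begin{equation}\label{eq:K}
K_A=r^j_i\,dx^i\otimes\partial_{x^j}+y^aD^b_{ai}\,dx^i\otimes\partial_{y^b}+l^b_a\,dy^a\otimes\partial_{y^b}.
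\end{equation}
It is equivalent to a generalized derivation $\D=(D,l,r)$, where $D_{\partial_i}u_a=D^b_{ai}u_b$ on the corresponding frame. The Nijenhuis torsion of $K_A$ vanishes if and only if $[\D,\D]=0$. The dual of $\D$ is $\D^\top=(D^\top,l^*,r)$, where
$$
\la D^\top_X\mu,a\ra=\cL_X\la\mu,l(a)\ra-\cL_{rX}\la\mu,a\ra-\la\mu,D_Xa\ra .
$$

A linear $q$-vector field $\Pi_A$ on $A$, with $q\geq2$, is equivalent to a skew-symmetric bracket on $\Gamma(A^*)$ with an anchor $\rho:\wedge^{q-1}A^*\to TM$, defined by
\begin{align*}
\Pi_A(d\ell_{\mu_1},\dots,d\ell_{\mu_q})&=\ell_{[\mu_1,\dots,\mu_q]},\\
\Pi_A(d\ell_{\mu_1},\dots,d\ell_{\mu_{q-1}},\sfp^*\alpha)&=\sfp^*\la\alpha,\rho(\mu_1,\dots,\mu_{q-1})\ra .
\end{align*}
It vanishes when two arguments are pullbacks from $M$. Put $\rho_j=(-1)^{q-j}\rho(\mu_1,\dots,\widehat{\mu_j},\dots,\mu_q)$, and consider the equations
\begin{align}
\tag{IM1}\label{IM1} D^\top_X[\mu_1,\dots,\mu_q]&=\sum_{j=1}^q\Big([\mu_1,\dots,D^\top_X\mu_j,\dots,\mu_q]+D^\top_{[X,\rho_j]}\mu_j\Big),\\
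\tag{IM2}\label{IM2} l^*[\mu_1,\dots,\mu_q]&=[\mu_1,\dots,\mu_{q-1},l^*\mu_q]+\sum_{j<q}D^\top_{\rho_j}\mu_j,\\
\tag{IM3}\label{IM3} D^r_X\rho(\mu_1,\dots,\mu_{q-1})&=\sum_{j<q}\rho(\mu_1,\dots,D^\top_X\mu_j,\dots,\mu_{q-1}),\\
\tag{IM4}\label{IM4} r\rho(\mu_1,\dots,\mu_{q-1})&=\rho(l^*\mu_1,\mu_2,\dots,\mu_{q-1}).
\end{align}

\begin{thm}\label{thm:multi}
Let $\Pi$ be a multiplicative $q$-vector field and $K$ a multiplicative $(1,1)$-tensor on a source-connected Lie groupoid. They are compatible if and only if the bracket of $\Lie(\Pi)$ and the generalized derivation $\D$ of $\Lie(K)$ satisfy \eqref{IM1}--\eqref{IM4}. If the groupoid is source 1-connected, compatible pairs $(\Pi,K)$ with $K$ Nijenhuis correspond bijectively to IM data that satisfy these equations and $[\D,\D]=0$.
\end{thm}

For $q=2$ the four equations say that $\D^\top$ is an IM $(1,1)$-tensor for the bracket on $A^*$. Taking $\Pi$ to be Poisson, we recover \cite[Thm.~1.1]{Dr}.

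\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that (C1)--(C2) for $\Pi_A=\Lie(\Pi)$ and $K_A=\Lie(K)$ are equivalent to the four equations. For $\theta=\sum\alpha_i\otimes\nu_i\in\Omega^1(M,A^*)$, put $\ell_\theta=\sum\ell_{\nu_i}\,\sfp^*\alpha_i$. Then \eqref{eq:K} gives
$$
K_A^*d\ell_\mu=d\ell_{l^*\mu}-\ell_{D^\top\mu},\qquad K_A^*\sfp^*\alpha=\sfp^*r^*\alpha .
$$
The forms $d\ell_\mu$ and $\sfp^*df$ span $T^*A$, so we test on them. Write $[\mu]$ for $[\mu_1,\dots,\mu_q]$ and put
$$
B_j=[\mu_1,\dots,l^*\mu_j,\dots,\mu_q]-D^\top_{\rho_j}\mu_j,\qquad B=l^*[\mu]-\sum_jD^\top_{\rho_j}\mu_j .
$$
Applying $K_A^*$ to the $j$-th argument of $\Pi_A(d\ell_{\mu_1},\dots,d\ell_{\mu_q})$ gives $\ell_{B_j}$. So (C1) amounts to $B_1=\dots=B_q$ together with \eqref{IM4}, the latter coming from one argument $\sfp^*df$. Equation \eqref{IM2} reads $B_q=B$. Since $B$ is skew-symmetric, it is equivalent to $B_j=B$ for all $j$. Thus \eqref{IM2} and \eqref{IM4} imply (C1).

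Now assume (C1), and let $S(U;\cdot)$ be the tensor in (C2). It is skew-symmetric in the covectors, and we test it on vertical lifts $U=a^\uparrow$ and on linear vector fields. For the former, $D^{K_A}_Ud\ell_\mu=-\sfp^*\la D^\top\mu,a\ra$ and $K_AU=l(a)^\uparrow$, which gives
$$
S(a^\uparrow;d\ell_{\mu_1},\dots,d\ell_{\mu_q})=\sfp^*\la B_1-B,a\ra .
$$
This vanishes exactly when \eqref{IM2} holds. The value is automatically zero if some argument is $\sfp^*df$.

Let $U$ be linear over $X$, with $\cL_U\ell_\mu=\ell_{\Delta\mu}$. Then
$$
\cL_{K_AU}\ell_\mu=\ell_{\Delta l^*\mu-D^\top_X\mu},\qquad D^{K_A}_Ud\ell_\mu=d\ell_{D^\top_X\mu}-\ell_\theta,
$$
where $\theta(Y)=\Delta D^\top_Y\mu-D^\top_{[X,Y]}\mu$. Substituting, $S(U;d\ell_{\mu_1},\dots,d\ell_{\mu_q})$ is the linear function defined by
$$
\Delta(B_1-B)+D^\top_X[\mu]-\sum_j\Big([\mu_1,\dots,D^\top_X\mu_j,\dots,\mu_q]+D^\top_{[X,\rho_j]}\mu_j\Big).
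$$
Given \eqref{IM2}, its vanishing is \eqref{IM1}. Finally, $D^{K_A}_U\sfp^*df=\sfp^*D^r_Xdf$, and
$$
\la D^r_Xdf,Y\ra+\la df,D^r_XY\ra=\cL_X\la df,rY\ra-\cL_{rX}\la df,Y\ra .
$$
Hence $S(U;d\ell_{\mu_1},\dots,d\ell_{\mu_{q-1}},\sfp^*df)$ is the pullback of $df$ paired with the difference of the two sides of \eqref{IM3}. With two arguments pulled back from $M$, every term vanishes.
\end{proof}

\subsection{Dirac structures}
Let $L\subset TN\oplus T^*N$ be a Dirac structure, and let $K$ and $D^K$ act on both summands as in Example \ref{ex:comp}. Following \cite{BDN}, $L$ and $K$ are \emph{compatible} if
$$
c_0(e_1,e_2)=\la Ke_1,e_2\ra,\qquad c_1(X,e_1,e_2)=\la D^K_Xe_1,e_2\ra
$$
vanish for all $e_1,e_2\in\Gamma(L)$ and all vector fields $X$. The pair is \emph{Dirac-Nijenhuis} if $K$ is also Nijenhuis. By \eqref{eq:leib}, $c_1$ is tensorial on $TN\oplus L\oplus L$ when $c_0=0$.

A Dirac structure $L$ on $\G$ is \emph{multiplicative} if it is a VB-subgroupoid of $T\G\oplus T^*\G$. Its Lie algebroid $\Lie(L)\subset TA\oplus T^*A$ is then a \emph{morphic} Dirac structure on $A$, that is, a Dirac structure which is also a VB-subalgebroid. Ortiz \cite[\S5]{Or} proved that $L\mapsto\Lie(L)$ is a bijection between these two classes when $\G$ is source 1-connected.

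\begin{thm}\label{thm:dirac}
Let $L$ be a multiplicative Dirac structure and $K$ a multiplicative $(1,1)$-tensor on a source-connected Lie groupoid $\G$. They are compatible if and only if $\Lie(L)$ and $\Lie(K)$ are. If $\G$ is source 1-connected, multiplicative Dirac-Nijenhuis structures on $\G$ correspond bijectively to Dirac-Nijenhuis structures on $A$ formed by a morphic Dirac structure and an IM tensor.
\end{thm}

\begin{proof}
If $A=0$ there is nothing to prove, so let $A\neq0$. We show that $c_0$ vanishes on $\G$ if and only if it vanishes on $A$, and that, when it does, the same is true of $c_1$. We give the argument for $c_1$; for $c_0$ one omits $X$. Note that $c_1$ is a natural operator with no loops in $K$, $X$ and the vector and covector parts of $e_1,e_2$.

First, $c_1$ is a morphism from the source-connected groupoid $\mathbb H=T\G\oplus L\oplus L$ to $\R$. Indeed, let $V,W\in\mathbb H$ be composable over $(g,h)$, and extend $VW$ to a local section $Z$ of $\mathbb H$. Multiplication is a surjective bundle map $\mathbb H^{(2)}\to m^*\mathbb H$ over $\G^{(2)}$. So there is a local section $\widetilde Z$ of $\mathbb H\times\mathbb H$ through $(V,W)$ whose values along $\G^{(2)}$ are composable pairs with product $Z\circ m$. This says that the entries of $\widetilde Z$ and $Z$ are related by $m$. By Lemma \ref{lem:red}, the value at $(g,h)$ of $c_1(\widetilde Z)$, computed with $K\oplus K$, is $c_1(VW)$. Since $c_1$ is tensorial on $\mathbb H\times\mathbb H$, this value can also be computed on product sections, and \eqref{eq:add} gives $c_1(V)+c_1(W)$.

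Next, let $Z$ be a local section of $\mathbb H$ that maps $M$ into the units. Its entries are tensors vanishing on $\bM$, and $\Lie(Z)$ is its derivative normal to $M$, a section of $TA\oplus\Lie(L)\oplus\Lie(L)$. Lemma \ref{lem:lin}(a) and the chain rule show that the derivative of the morphism $c_1$ agrees, on $\Lie(Z)$, with the tensor $c_1$ of the pair $(\Lie(L),\Lie(K))$. Over a nonzero point of $A$, every element of $TA\oplus\Lie(L)\oplus\Lie(L)$ is a value of some $\Lie(Z)$. By continuity, the two functions agree everywhere. A morphism from a source-connected groupoid to $\R$ vanishes exactly when its derivative does, and this proves the first assertion.

The second assertion follows from the first, from Ortiz's theorem, and from Theorem \ref{thm:main} applied to the Nijenhuis torsion.
\end{proof}

\end{document}
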